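# Gornik's theorem by counting rows and variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornik constructed a filtered deformation of the Khovanov–Rozansky $\mathfrak{sl}(n)$ complex and computed its cohomology. We give a short proof of his two main theorems. The complex of each resolution is a Koszul factorization with as many rows as variables, and this count forces its nonzero eigenspaces to be lines. No graph polynomial, state sum, virtual crossing or foam is needed.

## 1. Introduction

Fix $n\ge2$ and a diagram of an oriented link $L$ with $l$ components. For each monic $w\in\mathbb C[x]$ of degree $n+1$, the Khovanov–Rozansky construction gives a complex $C_w$, defined in §2. The cohomology of $C_{x^{n+1}}$ is the $\mathfrak{sl}(n)$ cohomology $H_n(L)$ of [KR].

**Theorem A.** *The complex $C_w$ is filtered, and its associated graded complex is $C_{x^{n+1}}$. Hence its spectral sequence has $E_2\cong H_n(L)$.*

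As in [G], the pages are numbered so that $E_1$ is the associated graded complex.

**Theorem B.** *Suppose that $w'$ has $n$ distinct roots, forming a set $\Sigma$. Then $H(C_w)$ has a basis $\{\mathbf a_\psi\}$ indexed by the maps $\psi:\{\text{components of }L\}\to\Sigma$, and $\mathbf a_\psi$ has cohomological degree*
$$\sum_{(\lambda,\mu)\in\Sigma^2,\ \lambda\ne\mu}\operatorname{lk}\big(\psi^{-1}(\lambda),\psi^{-1}(\mu)\big).$$
*In particular, $\dim H(C_w)=n^l$.*

Theorems 1 and 2 of Gornik [G] are the case $w=x^{n+1}-(n+1)\beta^nx$ with $\beta\neq0$.

### Previous proofs

The case $n=2$ is due to Lee [L], with short proofs by Wehrli [We] and by Bar-Natan and Morrison [BM]. There every resolution is a union of circles. For general $n$ the resolutions are graphs $\Gamma$. The main difficulty is then to show that each admissible colouring of $\Gamma$ by $\Sigma$ contributes exactly one dimension to the deformed cohomology of $\Gamma$. Gornik proves this using:

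1. a structure theorem for an algebra attached to $\Gamma$;
2. the state sum for the Murakami–Ohtsuki–Yamada (MOY) polynomial $P_n(\Gamma)$;
3. the theorem of [KR] that the undeformed cohomology has graded dimension $P_n(\Gamma)$;
4. a comparison of the deformed and undeformed dimensions;
5. a third, virtual, resolution of a crossing, with a second pair of maps, to construct nonzero classes.

Wu extended the spectral sequence to all $w$ [W1], and extended Gornik's method to coloured links and all $w$ with simple critical points [W2]. Rose and Wedrich [RW] proved a more general decomposition theorem using foam 2-categories and categorified quantum groups.

### What is new

The statements are known, and the contribution is the proof. **Lemma 1 replaces all five ingredients above.** Its proof applies one long exact sequence once per variable, and it never looks at the shape of the graph. As a result, Theorem B follows from the definition of $C_w$ with no outside input. To my knowledge this argument has not been used for Gornik's theorem before.

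The device in Lemma 1, reduction modulo a regular sequence that acts null-homotopically, comes from Dyckerhoff and Murfet [DM]. Carqueville and Murfet [CM] used it for machine computation of $H_n$. Splitting the cube into eigenspaces and cancelling invertible edges follows [G, BM].

For Theorem A we keep Gornik's idea, replacing his recursive lifting of cocycles by a standard exact sequence. This part quotes one result, stated in §5: the *undeformed* cohomology of a resolution lies in a single $\mathbb Z/2$-degree. That fact belongs to the construction of $H_n$ in [KR], and Gornik quotes it too.

## 2. The complex

This section recalls the definitions of [KR, G, W1].

### Koszul factorizations

Given $r$ *rows* $(a_j,b_j)$ of elements of a commutative ring $R$, let $K(a_1,b_1;\dots;a_r,b_r)$ be the exterior algebra over $R$ on odd generators $\theta_1,\dots,\theta_r$. It is $\mathbb Z/2$-graded and free of rank $2^r$, and it carries the odd operator
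$$d=\sum_j(a_j\theta_j+b_j\partial_j),\qquad \partial_j=\partial/\partial\theta_j .$$
Then
$$d^2=\sum_j a_jb_j,\qquad d\partial_j+\partial_jd=a_j,\qquad d\theta_j+\theta_jd=b_j. \tag{1}$$
We call the $a_j,b_j$ the *entries*. Tensor product concatenates the rows. When $d^2=0$, we write $H$ for the total cohomology, that is, the sum over both parities.

### Local pieces

Put at least one mark on every edge of the diagram, including crossingless circles. The marks cut the diagram into arcs and crossings. Define polynomials $\pi$ and $g$ by
$$\pi(x,y)=\frac{w(x)-w(y)}{x-y},\qquad g(x+y,xy)=w(x)+w(y).$$
An arc from $y$ to $x$ gets $K(\pi(x,y),x-y)$.

Label the ends of a crossing so that **the strands of $L$ run from $x_4$ to $x_1$ and from $x_3$ to $x_2$**. Put $\pi_{ij}=\pi(x_i,x_j)$ and
$$s=x_1+x_2,\quad q=x_1x_2,\quad s'=x_3+x_4,\quad q'=x_3x_4,$$
$$u=\frac{g(s,q)-g(s',q)}{s-s'},\qquad v=\frac{g(s',q)-g(s',q')}{q-q'} .$$
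The two resolutions of the crossing, the oriented smoothing and the thick edge, get
$$N_0=K(\pi_{13},x_1-x_3;\ \pi_{24},x_2-x_4),\qquad N_1=K(u,s-s';\ v,q-q').$$
Every piece has **one row for each incoming end**, and satisfies
$$\sum_j a_jb_j=\sum_{x\text{ outgoing}}w(x)-\sum_{x\text{ incoming}}w(x). \tag{2}$$

### Crossing maps

Use the bases $(1,\theta_2\theta_1)$ and $(\theta_1,\theta_2)$ of the even and odd parts. On these parts, $\chi_0:N_0\to N_1$ is given by
$$U_0=\begin{pmatrix}x_3-x_2&0\\ z&1\end{pmatrix},\qquad U_1=\begin{pmatrix}x_3&-x_2\\-1&1\end{pmatrix},\qquad\text{where } z=\frac{u+x_3v-\pi_{24}}{x_1-x_3}.$$
Setting $x_1=x_3$ in (2) for $N_1$ shows that $z$ is a polynomial. The map $\chi_1:N_1\to N_0$ is given by the adjugate matrices, so
$$\chi_0\chi_1=x_3-x_2,\qquad \chi_1\chi_0=x_3-x_2. \tag{3}$$

For completeness we check that these maps commute with $d$. The odd-to-even differentials of $N_0$ and $N_1$ are
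$$P=\begin{pmatrix}x_1-x_3&x_2-x_4\\ \pi_{24}&-\pi_{13}\end{pmatrix},\qquad Q=\begin{pmatrix}s-s'&q-q'\\ v&-u\end{pmatrix}.$$
Both $U_0P$ and $QU_1$ have first row $(x_3-x_2)\,(x_1-x_3,\ x_2-x_4)$ and lower left entry $u+x_3v$. Their determinants agree by (2), so $U_0P=QU_1$. The remaining identities follow by inverting matrices over the field of fractions, since the even-to-odd differentials are $WP^{-1}$ and $WQ^{-1}$, with $W$ the right side of (2).

### The cube

Let $R=\mathbb C[t_1,\dots,t_m]$, with one variable for each mark. A *resolution* $\Gamma$ is a choice of $N_0$ or $N_1$ at every crossing. In each piece, substitute the marks for the end variables; two ends may receive the same mark. Let $M_w(\Gamma)$ be the tensor product of the pieces over $R$.

Each mark occurs exactly once as an incoming end and once as an outgoing end. Hence $d^2=0$ by (2), and
$$M_w(\Gamma)\text{ has exactly }m\text{ rows.} \tag{4}$$

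Put $H_w(\Gamma)=H(M_w(\Gamma))$. The complex $C_w=\bigoplus_\Gamma H_w(\Gamma)$ is the total complex of the cube whose edges are induced by
$$N_0\{1-n\}\xrightarrow{\chi_0}N_1\{-n\}\qquad\text{or}\qquad N_1\{n\}\xrightarrow{\chi_1}N_0\{n-1\}$$
at a positive or a negative crossing respectively. In both cases $N_0$ has cohomological degree $0$. The differential of $C_w$ is $R$-linear.

The braces denote shifts of the *quantum degree*. Variables have quantum degree $2$. Each $\theta_j$ has degree $1-n$, except that $\theta_2$ in $N_1$ has degree $3-n$. In addition, all of $N_1$ is shifted by $-1$.

Write $w_0=x^{n+1}$. For $w_0$, the map $d$ is homogeneous of degree $n+1$, and the $\chi_i$ are homogeneous of degree $1$. Since $\pi,u,v,z$ are linear in $w$, passing from $w_0$ to $w$ only adds terms of lower degree to these maps. Let $F_kH_w(\Gamma)$ consist of the classes that have a representative of degree at most $k$. With the shifts above, this filters $C_w$ by subcomplexes.

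Gornik keeps only one parity of $H_w(\Gamma)$. We show in §5 that the other parity vanishes, so for his $w$ our complex is exactly his $\overline C(L)$.

## 3. One line for each zero

For an $R$-module $V$ and a point $\varphi\in\mathbb C^m$, let $V_\varphi$ be the subspace on which every $r\in R$ acts as the scalar $r(\varphi)$.

**Lemma 1.** *Let $M=K(a_1,b_1;\dots;a_m,b_m)$ over $R=\mathbb C[t_1,\dots,t_m]$, with $d^2=0$. Let $I$ be the ideal generated by the entries. Suppose that $I$ contains $f(t_1),\dots,f(t_m)$, where $f$ is a polynomial whose roots are simple and form the set $\Sigma$. Then*
$$H(M)=\bigoplus_{\varphi\in\Sigma^m}H(M)_\varphi,\qquad 
\dim H(M)_\varphi=\begin{cases}1&\text{if all entries vanish at }\varphi,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Put $M_i=M/(f(t_1),\dots,f(t_i))M$, so that $M_0=M$. The homotopies in (1) are $R$-linear, so $I$ annihilates every $H(M_i)$. Thus every $H(M_i)$ is a module over
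$$R/(f(t_1),\dots,f(t_m))=\prod_{\varphi\in\Sigma^m}\mathbb C .$$
Any module $V$ over this ring is the direct sum of the $V_\varphi$, and $V\mapsto V_\varphi$ is exact. If some entry is nonzero at $\varphi$, then $H(M)_\varphi=0$, because that entry annihilates $H(M)$.

Now suppose that all entries vanish at $\varphi$. Since $M_{i-1}$ is free over $\mathbb C[t_i]$, the sequence
$$0\to M_{i-1}\xrightarrow{f(t_i)}M_{i-1}\to M_i\to0$$
is exact. As $f(t_i)$ acts by zero on cohomology, the long exact sequence becomes
$$0\to H(M_{i-1})\to H(M_i)\to H(M_{i-1})\to0 .$$
So each step doubles the dimension of the $\varphi$-part, and
$$\dim H(M_m)_\varphi=2^m\dim H(M)_\varphi .$$
But $(M_m)_\varphi$ is just $M$ evaluated at $\varphi$. It has dimension $2^m$, because there are $m$ rows, and its differential is zero. Hence $2^m=2^m\dim H(M)_\varphi$. ∎

## 4. Proof of Theorem B

Differentiate (2) with respect to an end variable, and then substitute the marks. By the Leibniz rule, every $w'(t_i)$ lies in the ideal generated by the entries of $M_w(\Gamma)$. Together with (4), this shows that Lemma 1 applies to every $M_w(\Gamma)$, with $f=w'$. Therefore $C_w$ splits into subcomplexes:
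$$C_w=\bigoplus_{\varphi\in\Sigma^m}C_\varphi,\qquad C_\varphi=\bigoplus_\Gamma H_w(\Gamma)_\varphi .$$
Regard $\varphi$ as a colouring of the marks. At a given crossing, write $\varphi_1,\dots,\varphi_4$ for the colours of the ends $x_1,\dots,x_4$.

**Step 1. If $H(C_\varphi)\neq0$, then $\varphi$ is constant on each component of $L$.**

Fix a crossing. Up to shift, $C_\varphi$ is the cone of the map $\chi_0$ or $\chi_1$ at that crossing, between the two halves of the cube. If $\varphi_2\ne\varphi_3$, this map is invertible by (3), and $C_\varphi$ is acyclic. So $\varphi_2=\varphi_3$ at every crossing.

Since $C_\varphi\ne0$, all entries of some $M_w(\Gamma)$ vanish at $\varphi$. Thus the two ends of every arc have the same colour. Also $\varphi_1+\varphi_2=\varphi_3+\varphi_4$ at every crossing, whichever way it is resolved. Hence $\varphi_1=\varphi_4$, and the colour is constant along both strands.

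**Step 2. If $\varphi$ is constant on each component, then $\dim C_\varphi=1$.**

By Lemma 1, we must show that there is exactly one resolution whose entries all vanish at $\varphi$. The entries of every arc vanish, because $\pi(\lambda,\lambda)=w'(\lambda)=0$ for $\lambda\in\Sigma$.

Consider a crossing, with $\varphi_1=\varphi_4=\lambda$ and $\varphi_2=\varphi_3=\mu$. The entries of $N_0$ all vanish if and only if $\lambda=\mu$.

For $N_1$ we have $s=s'$ and $q=q'$ at $\varphi$. So $u$ and $v$ take the values of the partial derivatives $g_s$ and $g_q$ at $(\lambda+\mu,\lambda\mu)$. Differentiating $g(x+y,xy)=w(x)+w(y)$ gives the polynomial identities
$$g_s+yg_q=w'(x),\qquad g_s+xg_q=w'(y),\qquad\text{so}\qquad g_q=-\frac{w'(x)-w'(y)}{x-y}.$$
If $\lambda\ne\mu$, these give $v=0$ and then $u=0$. If $\lambda=\mu$, they give $v=-w''(\lambda)\neq0$. So the entries of $N_1$ all vanish if and only if $\lambda\ne\mu$.

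Exactly one resolution therefore contributes. Its thick edges are at the crossings whose two strands have different colours.

**Step 3. The basis and its degrees.**

The colourings in Step 2 correspond to the maps $\psi:\{\text{components of }L\}\to\Sigma$. Let $\mathbf a_\psi$ be a generator of the corresponding one-dimensional complex $C_\varphi$. By Steps 1 and 2, these classes form a basis of $H(C_w)$.

A thick edge contributes the sign of its crossing to the cohomological degree. So the degree of $\mathbf a_\psi$ is the sum of the signs of the crossings between differently coloured strands. Each unordered pair of distinct colours $\{\lambda,\mu\}$ contributes $2\operatorname{lk}(\psi^{-1}(\lambda),\psi^{-1}(\mu))$. This is the stated formula. ∎

**Remark.** Planarity was used only to express the final sum of signs by linking numbers. The proof therefore also computes $H(C_w)$ for virtual link diagrams.

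## 5. Proof of Theorem A

We use the following property of the undeformed theory.

**Parity** ([KR]; see also [W3]). *Let $p$ be the number of Seifert circles of the diagram, modulo $2$. For every resolution $\Gamma$, the cohomology $H_{w_0}(\Gamma)$ is concentrated in $\mathbb Z/2$-degree $p$.*

Unroll $M_w(\Gamma)$ into a $\mathbb Z$-graded complex $X$, where $X^j$ is the part of parity $p+j$. Let $X_k\subset X$ be the subcomplex whose $j$-th term consists of the elements of quantum degree at most $k+j(n+1)$.

The quotient $X_k/X_{k-1}$ is a homogeneous part of the unrolled complex $M_{w_0}(\Gamma)$. It has no odd cohomology, and its $H^0$ is the degree $k$ part $H_{w_0}(\Gamma)_k$.

Fix an odd $j$. We have $X_k^j=0$ for $k\ll0$, and $H^j(X_{k-1})\to H^j(X_k)$ is onto for all $k$. Hence $H^j(X_k)=0$ for all $k$. The long exact sequence therefore reduces to
$$0\to H^0(X_{k-1})\to H^0(X_k)\to H_{w_0}(\Gamma)_k\to0. \tag{5}$$

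Since $X=\bigcup_kX_k$, two things follow. First, $H^1(X)=0$, so $H_w(\Gamma)$ lies in parity $p$, which is the parity Gornik keeps. Second, $H^0(X_k)$ injects into $H^0(X)=H_w(\Gamma)$, with image $F_kH_w(\Gamma)$. So (5) gives
$$F_kH_w(\Gamma)/F_{k-1}H_w(\Gamma)\cong H_{w_0}(\Gamma)_k. \tag{6}$$

An edge map $\chi_i$ from $\Gamma$ to $\Gamma'$ sends $X_k(\Gamma)$ into $X_{k+1}(\Gamma')$. On the successive quotients it induces its top-degree part, which is the map $\chi_i$ for $w_0$. By naturality of (5), the isomorphisms (6) commute with the edge maps. Hence $\operatorname{gr}C_w\cong C_{w_0}$ as complexes, and the next page of the spectral sequence is $H(C_{w_0})=H_n(L)$. ∎

## References

[BM] D. Bar-Natan and K. Morrison, *The Karoubi envelope and Lee's degeneration of Khovanov homology*, Algebr. Geom. Topol. 6 (2006), 1459–1469.

[CM] N. Carqueville and D. Murfet, *Computing Khovanov–Rozansky homology and defect fusion*, Algebr. Geom. Topol. 14 (2014); arXiv:1108.1081.

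[DM] T. Dyckerhoff and D. Murfet, *Pushing forward matrix factorizations*, Duke Math. J. 162 (2013); arXiv:1102.2957.

[G] B. Gornik, *Note on Khovanov link cohomology*, arXiv:math/0402266.

[KR] M. Khovanov and L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008), 1–91; arXiv:math/0401268.

[L] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005), 554–586.

[RW] D. E. V. Rose and P. Wedrich, *Deformations of colored $\mathfrak{sl}_N$ link homologies via foams*, Geom. Topol. 20 (2016), 3431–3517.

[We] S. Wehrli, *A spanning tree model for Khovanov homology*, arXiv:math/0409328.

[W1] H. Wu, *On the quantum filtration of the Khovanov–Rozansky cohomology*, Adv. Math. 221 (2009); arXiv:math/0612406.

[W2] H. Wu, *Generic deformations of the colored $\mathfrak{sl}(N)$-homology for links*, Algebr. Geom. Topol. 11 (2011), 2037–2106.

[W3] H. Wu, *A colored $\mathfrak{sl}(N)$ homology for links in $S^3$*, Dissertationes Math. 499 (2014); arXiv:0907.0695.
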